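# Impact of Sterile Neutrino Relaxation in Low-Energy Disappearance Searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damped sterile neutrino oscillations can reconcile the gallium anomaly with reactor spectral ratios. The mechanisms studied so far, such as wave packet separation, leave a long-distance deficit that conflicts with reactor rates and solar data. We trace this failure to a sharp inequality. For dephasing of any kind and any number of sterile states, the BEST deficit is at most 1.38 times the long-distance deficit. We prove that the sharp factor for general Markovian damping is twice as large, and we give a three-parameter relaxation model that exploits the difference. It describes both BEST zones, removes the conflict with reactor spectral ratios and with reactor rates, and preserves three-flavor oscillations. The estimated tension with the solar luminosity falls from $3.0\sigma$, the best value for dephasing, to $2.2\sigma$.

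## I. Introduction

The gallium source experiments count about 20% fewer electron neutrino captures than expected, a result confirmed by BEST [1,2]. Oscillations into an eV-scale sterile neutrino can produce this deficit, but three other measurements disagree. Reactor spectral ratios show no oscillation of the required size [3]. Reactor rates fall short of the flux models by only 2–7% [4]. Solar data disfavor the required mixing at $3\sigma$ or more [5]. A recent global analysis finds an overall tension of $3.8\sigma$ [4].

Argüelles, Bertólez-Martínez and Salvado [6] showed that the first conflict is relieved if the oscillation is damped, as happens for a wave packet size $\sigma_x=2.1\times10^{-4}$ nm. Invisible decay [7] and a broad sterile mass [8] act similarly. Two obstacles have since appeared. The first is the packet size. Calculations give much larger values [9], the BeEST experiment finds $\sigma_x\geq6.2\times10^{-3}$ nm in $^7$Be decay [10], and JUNO now constrains reactor antineutrinos [11]. The second is the reactor rate. Giunti and Ternes [12] found that none of the three mechanisms removes that conflict, and it has been argued that further sterile states do not help [13]. The solar conflict was left open in Ref. [6].

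In this paper, we show that the second obstacle belongs to a particular class of damping, which we call dephasing. It disappears if the sterile component relaxes back to the active one without losing energy. There are two main points. First, we prove sharp bounds on the gallium deficit for dephasing and for all Markovian damping, and they differ by a factor of two. Second, we solve a relaxation model that comes close to the weaker bound at gallium energies and is almost invisible at reactors.

The closest earlier work is that of Brdar, Gehrlein and Kopp [14]. They proposed regenerating the active flux through sterile neutrino decay, and found that this does not resolve the reactor tension and only mildly relieves the solar one. The idea of regeneration is theirs, and so is the flavor-universal mixing used below, which they introduced for a resonant model. Lindblad equations [15] have been applied before to neutrino relaxation and decay [16], and the freezing of oscillations by strong damping is well known [17]. Solutions of a different kind use a resonance tuned to the $^{51}$Cr line [14] or three-flavor decoherence that falls as a high power of the energy [18]. To our knowledge, the two bounds and the relaxation solution are new.

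The paper has three further sections. *Formalism* states the bounds and the model, *Impact on neutrino experiments* compares them with data, and *Conclusions* gives our findings and their limits. All derivations are in the Supplemental Material.

## II. Formalism

At fixed energy $E$, let $D(L)=1-P_{ee}(L)$ be the deficit at baseline $L$. A source experiment measures its average $\langle D\rangle$ over a distribution of baselines in $[0,b]$. We compare this with the far deficit

$$
\bar D_\lambda=\lambda\int_0^\infty e^{-\lambda L}D(L)\,dL,\qquad \bar D=\lim_{\lambda\to0}\bar D_\lambda . \tag{1}
$$

If $D(L)$ reaches a plateau, $\bar D$ is its height. In applications we treat the three light masses as degenerate, so that $\bar D$ excludes the standard oscillations. The geometry enters only through

$$
C=\sup_\omega\,\langle1-\cos\omega L\rangle\leq2. \tag{2}
$$

We call a model *dephasing* if, for some probability measure $\mu$,

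$$
P_{ee}(L)=\int\cos(\omega L)\,d\mu(\omega). \tag{3}
$$

This class contains the probability of Ref. [6] and wave packets of any other shape. It also contains any number of sterile states, broad masses, invisible decay, and Lindblad equations with Hermitian jump operators. Every dephasing model obeys

$$
\langle D\rangle\leq\left(C+\tfrac12\lambda^2b^2\right)\bar D_\lambda,\qquad\text{and hence}\qquad\langle D\rangle\leq C\bar D. \tag{4}
$$

Now consider any Lindblad equation on finitely many states, with coefficients independent of $L$. Whenever $C\bar D_\lambda\leq1$,

$$
\langle e^{-\lambda L}D\rangle\leq2C\bar D_\lambda-C^2\bar D_\lambda^2,\qquad\text{and hence}\qquad\langle P_{ee}\rangle\geq(1-C\bar D)^2. \tag{5}
$$

Neither coefficient, $C$ or $2C$, can be lowered. Neither bound assumes small mixing or any particular energy dependence.

The factor of two has a simple origin. For a small mixing angle $\theta$, the deficit oscillates between $0$ and $4\theta^2$. Dephasing freezes it at the mean value $2\theta^2$. Relaxation also empties the heavy state, and leaves only $\theta^2$.

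To realize this, we give each flavor a sterile partner with common mixing $\theta$ and splitting $\Delta m^2$. The state space is the product of flavor space with a two-level space spanned by $|a\rangle$ (active) and $|s\rangle$ (sterile). For both neutrinos and antineutrinos we take

$$
\frac{d\rho}{dL}=-i[H,\rho]+J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\},
$$

$$
H=H_{3\nu}\otimes1+\Delta\,1\otimes|h\rangle\langle h|,\qquad J=\sqrt\Gamma\,1\otimes|a\rangle\langle s|. \tag{6}
$$

Here $H_{3\nu}$ is the standard vacuum Hamiltonian, $\Delta=\Delta m^2/2E$, and $|h\rangle=\sin\theta|a\rangle+\cos\theta|s\rangle$. The jump $J$ carries no flavor information, so the vacuum probabilities factorize exactly:

$$
P_{\alpha\beta}=[1-D(L)]\,P^{3\nu}_{\alpha\beta}. \tag{7}
$$

With $S=\sin^22\theta$, the plateau and the approach to it satisfy

$$
\bar D=\frac{S}{4-2S+\Gamma^2/\Delta^2},\qquad|D(L)-\bar D|\leq\sqrt{\bar D}\,e^{-\Gamma L/2}. \tag{8}
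$$

At short distances,

$$
D(L)=S\,e^{-\Gamma L/2}\sin^2\frac{\Delta L}{2}+\eta(L), \tag{9}
$$

where $\eta$ is a small remainder bounded in Eq. (A7).

There are three regimes. For $\Gamma L\ll1$, the oscillation is the usual one. For $\Gamma L\gg1$ and $\Gamma\ll\Delta$, the plateau is $S/(4-2S)$, about half the dephasing value $S/2$. For $\Gamma\gg\Delta$, the damping prevents the sterile component from building up, and the plateau vanishes. If $\Gamma$ grows with energy, these regimes describe gallium sources, low-energy solar neutrinos and most reactor antineutrinos, respectively.

## III. Impact on neutrino experiments

We evaluate the formulas above at one benchmark and do not attempt a global fit. We fix $\Gamma\propto E^2$, which leaves three parameters, as in Ref. [6]:

$$
\Delta m^2=1.18\ \mathrm{eV}^2,\qquad S=0.30,\qquad\Gamma=0.20\ \mathrm{m}^{-1}\left(\frac{E}{0.75\ \mathrm{MeV}}\right)^2. \tag{10}
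$$

At the $^{51}$Cr energy of 0.75 MeV, this gives $\Delta=4.0\ \mathrm{m}^{-1}$.

BEST measures deficits of 0.209 in its inner zone and 0.234 in its outer zone, which combine to $\langle D\rangle=0.222\pm0.040$. We describe the zones as spherical shells with the published path lengths, and obtain $C=1.382$. The bounds then require

$$
\bar D\geq0.161\pm0.029\quad\text{(dephasing)},\qquad\bar D\geq0.085\pm0.016\quad\text{(any Markovian damping)}. \tag{11}
$$

The benchmark predicts 0.151 and 0.228 in the two zones, with $\chi^2\simeq1.6$ for the two data points. Its combined deficit is 0.190, although its plateau is only 0.088. With that plateau, no dephasing model can exceed 0.122, and no Markovian model can exceed 0.229.

Table I shows the benchmark at higher energies. Spectral ratios cancel the plateau and are sensitive only to $D-\bar D$. At 6.5 m, roughly the shortest reactor baseline, this term is below 0.7% at threshold and below $2\times10^{-4}$ above 2.5 MeV. Beyond 10 m it is below $10^{-3}$ at every detectable energy. The searches of Ref. [3] need modulations of several per mille to a few percent across the spectrum, so they do not constrain the benchmark.

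| $E$ (MeV) | $\Gamma$ (m$^{-1}$) | $\Gamma/\Delta$ | $\bar D$ | Bound on $\lvert D-\bar D\rvert$ for $L\geq6.5$ m |
|---|---|---|---|---|
| 0.75 | 0.20 | 0.05 | 0.088 | |
| 1.8 | 1.15 | 0.69 | 0.077 | $7\times10^{-3}$ |
| 2.5 | 2.22 | 1.85 | 0.044 | $2\times10^{-4}$ |
| 3.0 | 3.20 | 3.20 | 0.022 | $5\times10^{-6}$ |
| 4.0 | 5.69 | 7.59 | 0.005 | $<10^{-9}$ |
| 10 | 35.6 | 119 | $2\times10^{-5}$ | $<10^{-9}$ |

**Table I. *Plateau and residual oscillation.*** Values follow from Eqs. (8) and (10).

Reactor rates measure the plateau itself. Fewer than a quarter of inverse beta decay events lie below 3 MeV [19], and $\bar D$ decreases with energy. The rate deficit is therefore less than

$$
\tfrac14\bar D(1.8\ \mathrm{MeV})+\tfrac34\bar D(3\ \mathrm{MeV})=0.036. \tag{12}
$$

Table II contains the main phenomenological result. Dephasing with an energy-independent plateau, the case studied in Refs. [6,12], overshoots the measured reactor deficit by at least $2.6\sigma$ to $3.8\sigma$, depending on the flux model. This holds for every packet shape and sterile spectrum whose plateau is reached at reactor baselines. Relaxation overshoots none of the four measurements by as much as $1\sigma$.

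| Data set | Measured deficit | Full dephasing | Best dephasing | Relaxation |
|---|---|---|---|---|
| Reactor rates, HM | $0.066\pm0.023$ | $3.4\sigma$ | $2.6\sigma$ | none |
| Reactor rates, EF | $0.040\pm0.031$ | $3.6\sigma$ | $2.8\sigma$ | $<0.1\sigma$ |
| Reactor rates, KI | $0.017\pm0.025$ | $4.3\sigma$ | $3.8\sigma$ | $<1.0\sigma$ |
| Reactor rates, CEA | $0.045\pm0.019$ | $4.0\sigma$ | $3.3\sigma$ | none |
| Solar luminosity | $-0.038\pm0.060$ | $3.6\sigma$ | $3.0\sigma$ | $2.2\sigma$ |

**Table II. *Excess of the far deficit implied by BEST over the measured one.*** Reactor inputs for the four flux models are from Ref. [4], and the solar input is from Ref. [20]. "Best dephasing" saturates Eq. (4). The entries are one-sided Gaussian estimates from Eq. (A10).

The benchmark does not account for the whole reactor deficit found with the HM and CEA fluxes. Choosing $\Gamma\propto E$ instead leaves BEST unchanged and gives $\bar D=0.055$ at 4 MeV, which is the size of that deficit. The residual oscillation is then larger, and would need a spectral fit.

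At Daya Bay, KamLAND and JUNO, Eq. (7) only multiplies the source spectrum by $1-\bar D(E)$. This factor cancels against a near-detector reference. Accelerator and atmospheric neutrinos are unaffected because $\bar D\propto E^{-6}$ at high energy. The mechanism needs no short wave packets, so the limits of Refs. [10,11] do not apply.

In the Sun, the matter potential $V$ is much smaller than $\Gamma$ and $\Delta$. To leading order, it is rescaled by the active fraction $1-\bar D$. The $^8$B flux above 4 MeV then changes by at most 0.5%, while the $pp$ and $^7$Be fluxes are reduced by 8.8% in all flavors. The luminosity inferred from neutrinos is $1.038^{+0.069}_{-0.060}$ times the photon luminosity [20], which gives the last row of Table II. This is an estimate, and a full fit with solar-model fluxes could be more restrictive. Little further gain is possible: even the floor in Eq. (11), applied to $pp$ neutrinos, gives $2.0\sigma$.

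Beta decay constraints are unchanged by propagation effects. The benchmark adds $\Delta m^2\sin^2\theta=0.097\ \mathrm{eV}^2$ to the effective squared mass, which is $1.8\sigma$ above the KATRIN value $-0.14^{+0.13}_{-0.15}\ \mathrm{eV}^2$ [21]. The dedicated KATRIN sterile search disfavors the neighboring gallium best fit at about the same level [21].

## IV. Conclusions

We have determined how much damping can help the sterile neutrino interpretation of the gallium anomaly. Dephasing cannot make the BEST deficit larger than 1.38 times the far deficit. This turns the three numerical results of Ref. [12] into a general statement. Markovian damping can at most double that factor, and relaxation attains the doubled value in the limit of weak damping and small mixing.

The model of Eq. (6) keeps the agreement with spectral ratios obtained in Ref. [6]. It also removes the conflict with reactor rates and reduces the solar one. Tensions near $2\sigma$ remain with the solar luminosity and with KATRIN.

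The model is phenomenological. We have not derived $\Gamma(E)$ from a field theory or studied cosmology, and the model does not explain LSND or MiniBooNE. Ordinary two-body decay does not realize it, because the daughter loses energy. It can be tested through a kink in tritium decay near $1.2\ \mathrm{eV}^2$, a 9% deficit of $pp$ neutrinos, and a 1.6 m oscillation around a $^{51}$Cr source.

---

# Supplemental Material

## Details of the bounds

### Contraction semigroups

We use a standard fact [22]. Let $T_L=e^{LG}$ be a semigroup of contractions on a finite-dimensional Hilbert space, and let $x$ be a unit vector. Then there is a probability measure $\mu$ such that

$$
f(L)\equiv\mathrm{Re}\,(x,T_Lx)=\int\cos(\omega L)\,d\mu(\omega). \tag{A1}
$$

To see this, take $\epsilon>0$ and put

$$
y=(\epsilon+i\omega-G)^{-1}x=\int_0^\infty e^{-(\epsilon+i\omega)L}T_Lx\,dL.
$$

Contractivity gives $\mathrm{Re}(Gy,y)\leq0$, so $\mathrm{Re}(x,y)=\epsilon\|y\|^2-\mathrm{Re}(Gy,y)\geq0$. Adding the inequalities for $\omega$ and $-\omega$ shows that $e^{-\epsilon|L|}f(|L|)$ has a nonnegative Fourier transform. It is therefore positive definite, and so is its limit $f(|L|)$. Since $f$ is continuous and $f(0)=1$, Bochner's theorem gives Eq. (A1).

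### Dephasing

We first check that the models listed in the main text have the form (3). Write $\Pi=|\nu_e\rangle\langle\nu_e|$.

- Unitary mixing gives $P_{ee}=\sum_{ij}|U_{ei}|^2|U_{ej}|^2\cos(\Delta m^2_{ij}L/2E)$. For a broad mass, the sums become integrals.
- The form (3) is preserved by averaging over energy, which covers any packet shape. The factor $\cos(\Delta L)\,e^{-(L/L_{\rm coh})^2}$ of Ref. [6] is itself the cosine transform of a Gaussian.
- With a decay matrix $W\geq0$ and Hermitian jumps $J_k$, the generator $\mathcal L$ obeys

$$
\mathrm{Re}\,\mathrm{Tr}\,X^\dagger\mathcal LX=-\tfrac12\mathrm{Tr}\,X^\dagger\{W,X\}-\tfrac12\sum_k\mathrm{Tr}\,[J_k,X]^\dagger[J_k,X]\leq0.
$$

In the last case, $e^{L\mathcal L}$ contracts the Hilbert–Schmidt norm. Equation (A1) with $x=\Pi$ then gives Eq. (3).

Inserting Eq. (3) in Eq. (1) gives

$$
\bar D_\lambda=\int\frac{\omega^2}{\omega^2+\lambda^2}\,d\mu(\omega).
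$$

The function $K(\omega)=\langle1-\cos\omega L\rangle$ is at most $C$, and also at most $\omega^2b^2/2$. Hence $K(\omega)(1+\lambda^2/\omega^2)\leq C+\lambda^2b^2/2$. Multiplying by $\omega^2/(\omega^2+\lambda^2)$ and integrating over $\mu$ proves Eq. (4). An undamped oscillation at the frequency that maximizes $K$ saturates the bound as $\lambda\to0$.

### General Markovian damping

Losses can be represented by an extra sink state, so we may assume that the evolution preserves the trace. Let $T_L$ be the Heisenberg evolution, which is completely positive and satisfies $T_L1=1$. Let $\sigma$ be a stationary state with $p=\mathrm{Tr}\,\sigma\Pi$, where $0<p<1$. Define $(X,Y)=\mathrm{Tr}\,\sigma X^\dagger Y$.

The Kadison–Schwarz inequality [23] states that $(T_LX)^\dagger(T_LX)\leq T_L(X^\dagger X)$. Together with stationarity, it gives $\|T_LX\|\leq\|X\|$. Thus $T_L$ is a contraction semigroup on the operators modulo those of zero norm.

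Put $X=\Pi-p\,1$. Then $\|X\|^2=p(1-p)$ and $(X,1)=(1,T_LX)=0$. Applying Eq. (A1) to $X/\|X\|$ gives

$$
\mathrm{Re}\,(\Pi,T_L\Pi)=p^2+p(1-p)f(L). \tag{A2}
$$

The operator $B=T_L\Pi$ is positive. It satisfies $\mathrm{Tr}\,\sigma B=p$ by stationarity, and $\Pi B\Pi=P_{ee}(L)\,\Pi$ because $\Pi$ has rank one. The Cauchy–Schwarz inequality for the positive form $\mathrm{Tr}\,\sigma Y^\dagger BZ$, with $Y=\Pi$ and $Z=1$, gives

$$
|(\Pi,T_L\Pi)|^2\leq\mathrm{Tr}(\sigma\Pi B\Pi)\,\mathrm{Tr}(\sigma B)=p^2P_{ee}(L).
$$

Combining this with Eq. (A2), we find

$$
\sqrt{P_{ee}(L)}\geq1-(1-p)\,[1-f(L)].
$$

By Eq. (A1), $\langle1-f\rangle\leq C$. Provided that $C(1-p)\leq1$, it follows that

$$
\langle P_{ee}\rangle\geq\left\langle\sqrt{P_{ee}}\right\rangle^2\geq[1-C(1-p)]^2. \tag{A3}
$$

It remains to relate $p$ to the far deficit. Let $\rho(L)$ be the solution with $\rho(0)=\Pi$. Add to the generator the Lindblad term $\lambda(\Pi\,\mathrm{Tr}\rho-\rho)$, which resets the state to $\nu_e$ at rate $\lambda$. Direct differentiation shows that the new solution is

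$$
\rho_\lambda(L)=e^{-\lambda L}\rho(L)+\lambda\int_0^Le^{-\lambda y}\rho(y)\,dy.
$$

Its deficit is at least $e^{-\lambda L}D(L)$. Its limit as $L\to\infty$ is a stationary state of the new evolution, with $1-p=\bar D_\lambda$. Here $p>0$ because $P_{ee}(0)=1$, and the case $p=1$ means that $D$ vanishes identically. Applying Eq. (A3) to the new evolution proves Eq. (5).

For sharpness, take the model (6) with $\Delta$ at the maximum of $K$, and let $\Gamma\to0$. Equations (8) and (9) give $\langle D\rangle\to CS/2$ and $\bar D\to S/(4-2S)$. Their ratio is $C(2-S)$, which tends to $2C$ as $S\to0$.

## Details of the relaxation formalism

The generator in Eq. (6) is a sum of two terms that act on different factors. A product state therefore remains a product, which proves Eq. (7) with $D=\rho_{ss}$.

In the two-level factor, write $\rho_{sa}=(u+iv)/2$ and $w=2D-1$. With $\delta=\Delta\cos2\theta$ and $\Omega=\Delta\sin2\theta$, we obtain the Bloch equations of a driven, decaying atom [24]:

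$$
u'=\delta v-\tfrac\Gamma2u,\qquad v'=-\delta u+\Omega w-\tfrac\Gamma2v,\qquad w'=-\Omega v-\Gamma(w+1). \tag{A4}
$$

The vector $\mathbf r=(u,v,w)$ starts at $-\mathbf e_z$.

Setting the derivatives to zero gives $u=2\delta v/\Gamma$ and $v=2\Gamma\Omega w/(\Gamma^2+4\delta^2)$. The third equation then yields

$$
\bar D=\frac{\Omega^2}{\Gamma^2+4\delta^2+2\Omega^2},
$$

which is the first part of Eq. (8).

Let $\mathbf z$ be the displacement from this fixed point $\bar{\mathbf r}$. The terms in $\delta$ and $\Omega$ form an antisymmetric matrix $A$, so $d|\mathbf z|^2/dL\leq-\Gamma|\mathbf z|^2$. Since $|\bar{\mathbf r}|\leq1$, we also have $|\mathbf z(0)|^2\leq2+2\bar w=4\bar D$. The second part of Eq. (8) follows from $|D-\bar D|\leq|\mathbf z|/2$.

For the short-distance formula, define

$$
\gamma=\Gamma/2,\qquad D_0(L)=S\sin^2(\Delta L/2),\qquad\tilde D=e^{-\gamma L}D_0.
$$

Equation (A4) can be written as $\mathbf r'=(A-\gamma)\mathbf r-\gamma(1+2D)\mathbf e_z$. The relevant element of the propagator is

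$$
Q(L)=\mathbf e_z\cdot e^{(A-\gamma)L}\mathbf e_z=e^{-\gamma L}[1-2D_0(L)].
$$

Variation of constants gives the exact equation

$$
D(L)=\tilde D(L)+\gamma\int_0^L\left[\tilde D(y)-Q(y)D(L-y)\right]dy. \tag{A5}
$$

The remainder $\eta=D-\tilde D$ therefore satisfies

$$
\eta(L)=\xi(L)-\gamma\int_0^LQ(y)\,\eta(L-y)\,dy,\qquad\xi(L)=\gamma\int_0^L[1-Q(y)]\,\tilde D(L-y)\,dy. \tag{A6}
$$

For $S\leq1/2$, we have $0\leq Q\leq1$, $1-Q(y)\leq\gamma y+2D_0(y)$, and $\tilde D\leq D_0\leq S$. In addition,

$$
\int_0^LD_0(y)D_0(L-y)\,dy=\frac{S^2}{4}\left[L+\frac L2\cos\Delta L-\frac{3\sin\Delta L}{2\Delta}\right]\leq\frac{3S^2}{8}\left(L+\frac1\Delta\right).
$$

On $[0,b]$, these give $0\leq\xi\leq\xi_{\max}$, with

$$
\xi_{\max}=\gamma\left[\tfrac12S\gamma b^2+\tfrac34S^2(b+1/\Delta)\right].
$$

If $\gamma b<1$, taking the maximum of $|\eta|$ in Eq. (A6) and substituting it back gives

$$
-\frac{\gamma b\,\xi_{\max}}{1-\gamma b}\leq\eta\leq\frac{\xi_{\max}}{1-\gamma b}. \tag{A7}
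$$

For the benchmark at BEST, $\gamma=0.10\ \mathrm m^{-1}$ and $b=1.21$ m. Then $\xi_{\max}=0.0121$ and $-0.002<\eta<0.014$.

In matter, a term $V\otimes|a\rangle\langle a|$ is added to $H$, and the factorization becomes approximate. The first correction to the rescaled potential is flavor dephasing, at a rate of order $V^2\sin^4\theta/\Gamma$. For $pp$ neutrinos, $V\sim3\times10^{-5}\ \mathrm m^{-1}$ and $\Gamma\sim0.03\ \mathrm m^{-1}$. We estimate an integrated dephasing of order 1% across the solar core, and less at higher energies. We neglect it in Table II.

## Details of the data analysis

### BEST analysis

The measured production rates are $54.9\pm2.5$ and $55.6\pm2.7$ atoms per day, and the predicted ones are 69.41 and 72.59 [1]. We add a common 4% error for the cross section and other systematics. The two nearly independent combinations are

$$
\langle D\rangle=0.222\pm0.040,\qquad D_{\rm out}-D_{\rm in}=0.025\pm0.052. \tag{A8}
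$$

We use $E=0.75$ MeV and neglect the 0.43 MeV lines, which give about 5% of the captures.

In a spherical shell, the event weight $dV/4\pi L^2$ is uniform in $L$. We take the intervals $[0.15,0.67]$ m and $[0.67,1.21]$ m, which reproduce the inner radius and the mean path lengths of 0.52 m and 0.54 m [1]. This is an approximation, since the outer vessel is a cylinder. It affects the numerical value of $C$, but not the factor of two between the bounds.

With $\omega$ in $\mathrm m^{-1}$, the two zones together give

$$
\langle\cos\omega L\rangle=\cos(0.68\,\omega)\,\frac{\sin(0.53\,\omega)}{0.53\,\omega}.
$$

This is nonnegative for $\omega\leq\pi/1.36$, and its modulus is below 0.378 for $\omega\geq5$. Between these values, its negative is a product of positive log-concave functions and has a single maximum. The logarithmic derivative changes sign between 3.70 and 3.71, where the maximum is 0.382. Hence $C=1.382$.

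The average of $\tilde D$ over a zone $[x,y]$ is

$$
\frac{S}{2(y-x)}\left[\frac{e^{-\gamma x}-e^{-\gamma y}}{\gamma}-F(y)+F(x)\right],\qquad F(L)=e^{-\gamma L}\,\frac{\Delta\sin\Delta L-\gamma\cos\Delta L}{\Delta^2+\gamma^2}. \tag{A9}
$$

For the benchmark, $F=0.1339$, $0.1093$ and $-0.2203$ m at the three boundaries. The inner and outer deficits are $0.15\,(0.960+0.047)=0.151$ and $0.15\,(0.910+0.610)=0.228$. Their pulls in Eq. (A8) are 0.8 and 1.0, so $\chi^2=1.6$. For any $\eta$ allowed by Eq. (A7), $\chi^2<2.2$.

### Reactor and solar analysis

Let $g$ be the ratio of the BEST deficit to the far deficit predicted for a given data set. If the measured far deficit is $d\pm\sigma_d$, the entry in Table II is

$$
z=\frac{0.222-g\,d}{\sqrt{0.040^2+g^2\sigma_d^2}}, \tag{A10}
$$

with "none" meaning $z<0$. For asymmetric errors, we use the one pointing toward a larger deficit.

Full dephasing has $g=1$, and the best dephasing has $g=C$. For relaxation we hold $g$ at its benchmark value. This is $g=0.190/0.088=2.16$ for low-energy solar neutrinos, and $g>5.3$ for reactors by Eq. (12). The estimates use BEST alone and one degree of freedom, so they are not identical to the goodness-of-fit values of Refs. [4,12].

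### A single sterile state

The factor of two does not require three sterile neutrinos. Write $\nu_e=\cos\theta\,\nu_l+\sin\theta\,\nu_4$, with $\nu_l$ in the light subspace, and take $J=\sqrt\Gamma\,|\nu_l\rangle\langle\nu_4|$. Then $\rho_{44}=\sin^2\theta\,e^{-\Gamma L}$ and $\rho_{l4}=\sin\theta\cos\theta\,e^{(i\Delta-\Gamma/2)L}$, which give

$$
D(L)=\sin^2\theta\left[1+\cos2\theta\,e^{-\Gamma L}-2\cos^2\theta\,e^{-\Gamma L/2}\cos\Delta L\right].
$$

With $\sin^2\theta=0.08$ and the benchmark values of $\Delta$ and $\Gamma$, the BEST deficit is $0.08\,(1+0.735+0.615)=0.188$. The plateau is 0.080, so $g=2.35$, well above the dephasing limit. This plateau does not fall with energy, and the reactor entries of Table II become $1.0\sigma$ to $2.6\sigma$. The suppression by $\Gamma^2/\Delta^2$ in Eq. (8) is what removes the remainder.
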